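\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[square,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rul}{Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eq}{\doteq}
\newcommand{\e}{\varepsilon}
\newcommand{\tb}{\hookrightarrow}
\newcommand{\steps}{\longmapsto}
\newcommand{\ds}[2]{\langle #1/#2\rangle}
\newcommand{\dl}[1]{\langle #1\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\kop}[4]{\mathsf{#1}_{#2}^{#3\rightsquigarrow #4}}
\newcommand{\coe}{\kop{coe}}
\newcommand{\hcom}{\kop{hcom}}
\newcommand{\com}{\kop{com}}
\newcommand{\ghcom}{\kop{ghcom}}
\newcommand{\gcom}{\kop{gcom}}
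\newcommand{\fcom}{\kop{fcom}{}}
\newcommand{\kbox}{\kop{box}{}}
\newcommand{\kcap}[2]{\mathsf{cap}^{#1\leftarrow #2}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Vin}{\mathsf{Vin}}
\newcommand{\Vproj}{\mathsf{Vproj}}
\newcommand{\gin}{\mathsf{in}}
\newcommand{\gout}{\mathsf{out}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\void}{\mathsf{void}}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\bool}{\mathsf{bool}}
\newcommand{\wbool}{\mathsf{wbool}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\natrec}{\mathsf{natrec}}
\newcommand{\bif}{\mathsf{if}}
\newcommand{\Circ}{\mathbb{S}^1}
\newcommand{\Celim}{\Circ\text{-}\mathsf{elim}}
\newcommand{\Un}{\mathcal{U}}
\newcommand{\pre}{\mathsf{pre}}
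\newcommand{\Kan}{\mathsf{Kan}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\type}[1]{\ \mathsf{type}_{#1}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\bx}{\mathbf{M}}

\title{Computational Higher Type Theory:\\ Canonicity by Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angiuli, Favonia, and Harper gave computational meaning to a Cartesian cubical
type theory with exact equality, univalent Kan universes, and pretype universes.
We give a short, elementary proof of their \emph{canonicity theorem}, including
the validity of all their inference rules. Types denote partial equivalence
relations with a single closure property, which replaces all coherence
conditions on evaluation. One extension lemma then supplies the Kan operations
needed both for univalence and for composition in the universe. The syntax and
rules are unchanged. In the evaluator, one transition replaces five, one of
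which can leave a well-typed boolean stuck.
\end{abstract}

\section{Introduction}

The type theory of \citet{afh17}, henceforth AFH, has dependent functions and
pairs, paths, exact equality, inductive types including the circle, and two
cumulative hierarchies of universes. Its judgments describe untyped programs.
A boolean is by definition a program that returns $\true$ or $\false$, so the
substance of canonicity is that the inference rules are valid. We make this part
of the statement.

\begin{theorem}[Canonicity]\label{thm:main}
The meaning explanations of Section~\ref{sec:meanings} validate all the rules
collected in Section~6 of AFH. Every closed term $M$ of type $\bool$, and in
particular every one typed by those rules, satisfies $M\Downarrow\true$ or
$M\Downarrow\false$.
\end{theorem}

The proof uses only sets of terms and inductive definitions, and assumes no
result from the literature. It is short for three reasons.

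\paragraph{Saturation}
Evaluation does not commute with dimension substitution. Earlier operational
proofs \citep{afh17,afh18,angiuli19,huber19} therefore define computability by
comparing evaluations along pairs of substitutions, and derive an expansion
lemma afterwards. We take a form of that lemma as the \emph{definition} of an
admissible relation, in the manner of reducibility candidates \citep{girard89}.
An inductive type is then the least such relation closed under its constructors.
The other connectives are specified by their eliminators, following
\citet{huber19}. The value-coherence proofs of AFH, with their case analyses on
pairs of substitutions, have no counterpart here.

\paragraph{Universes}
We assign relations to types inductively, as do \citet{allen87} and
\citet{harper92}, but to one type at a time. Pretypes are equal when they denote
the same relation, as in \citet{ml84}, so there is no induction for symmetry or
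transitivity. A Kan universe consists of the small pretypes whose Kan operations
behave correctly. (Compare \citet{chs22}, who make computability of composition
part of the computability of a type.) We thus need neither a second inductive
hierarchy nor an induction showing that its members are Kan.

\paragraph{Kan operations}
The longest calculations in AFH concern five transitions for the Kan operations
of $\V$ and $\mathsf{fcom}$ types. We replace these by one transition, which
projects to a base type, composes there, and corrects the result. That plan, the
treatment of composite types as Glue types, and the addition of tubes along
which the type collapses come from \citet{cchm18}; see also \citet{op16} and, for
Cartesian cubes, \citet{abcfhl21}. No inference rule refers to the five
transitions, so the derivable judgments are exactly those of AFH. Some change to
the evaluator is unavoidable (Remark~\ref{rem:stuck}). All other transitions are
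taken from AFH.

\paragraph{Reduction-free proofs}
\citet{chs22} and \citet{sa21} avoid coherence in another way, by gluing in a
presheaf topos with a tiny interval. They obtain judgmental equality with a
canonical form, for typed theories without exact equality.
Theorem~\ref{thm:main} concerns the result of running an untyped program, which
those arguments do not address.

\section{Programming language}\label{sec:opsem}

\subsection{Terms}

A dimension $r,s$ is a constant $\e\in\{0,1\}$ or a name $w,x,y,z$. We write
$\xi_i\tb N_i$ for a finite list indexed by $i$, where each $\xi_i$ is an
equation between dimensions. An entry containing $\e$ stands for two entries,
unless $\e$ is already fixed. An equation is \emph{true} if its sides are
identical. With $\bx$ ranging over expressions $(M;\xi_i\tb y.N_i)$ and
$\kappa$ over $\{\pre,\Kan\}$, the terms are variables and
\begin{align*}
&(a{:}A)\to B \mid (a{:}A)\times B \mid \Path_{x.A}(M,N) \mid \Eq_A(M,N) \mid
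 \void \mid \nat \mid \bool \mid \wbool \mid \Circ \mid \Un^\kappa_j \\
&\mid \lambda a.M \mid \pair MN \mid \dl xM \mid \star \mid \mathsf z \mid
 \mathsf s(M) \mid \true \mid \false \mid \base \\
&\mid M\,N \mid \fst(M) \mid \snd(M) \mid M@r \mid \natrec(M;Z,m.c.S) \mid
 \bif_{a.C}(M;T,F) \mid \Celim_{a.C}(M;P,x.L) \\
&\mid \coe{y.A}{r}{r'}(M) \mid \hcom A{r}{r'}(\bx) \mid \com{y.A}{r}{r'}(\bx)
 \mid \ghcom A{r}{r'}(\bx) \mid \gcom{y.A}{r}{r'}(\bx),
\end{align*}
together with seven forms, each of which has a list of \emph{guards}:
\[
\begin{array}{l@{\qquad}l}
\lp_s & s=\e\tb\base\\
\fcom s{s'}(M;\xi_i\tb z.N_i) & s=s'\tb M,\ \ \xi_i\tb N_i\ds{s'}z\\
\kbox s{s'}(M;\xi_i\tb N_i) & s=s'\tb M,\ \ \xi_i\tb N_i\\
\V_s(A,B,E) & s=1\tb B,\ \ s=0\tb A\\
\Vin_s(M,N) & s=1\tb N,\ \ s=0\tb M\\
\Vproj_s(M,F) & s=1\tb M,\ \ s=0\tb F\,M\\
\kcap s{s'}(M;\xi_i\tb z.A_i) & s=s'\tb M,\ \ \xi_i\tb\coe{z.A_i}{s'}s(M).
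\end{array}
\]
A term is \emph{over} a finite set of names $\Psi$ if it has no free term
variables and its free names lie in $\Psi$. A substitution $\psi:\Psi'\to\Psi$
sends names in $\Psi$ to dimensions over $\Psi'$, and $M\psi$ is an
\emph{instance} of $M$. We say that $\psi$ \emph{satisfies} $\xi$ if $\xi\psi$
is true. We abbreviate
\begin{align*}
\mathsf{Fib}(f,b)&=(a{:}A)\times\Path_{\_.B}(f\,a,b),\\
\mathsf{isContr}(C)&=C\times((c{:}C)\to(c'{:}C)\to\Path_{\_.C}(c,c')),\\
\mathsf{Equiv}(A,B)&=(f{:}A\to B)\times
 ((b{:}B)\to\mathsf{isContr}(\mathsf{Fib}(f,b))).
\end{align*}

\subsection{Operational semantics}

The terms on the first two lines of the grammar are values. A term with a true
guard steps to the right-hand side of the first one. If no guard is true, the
first five guarded forms are values.

The following positions are \emph{strict}: the argument $M$ on the third line of
the grammar, the type subscripts of $\mathsf{hcom}$ and $\mathsf{coe}$, and the
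argument $M$ of a $\Vproj$ or $\mathsf{cap}$ with no true guard. A term steps by
stepping its strict argument until that argument is a value. It then takes one
of the transitions below, if any applies.

\paragraph{Eliminators}
\begin{gather*}
(\lambda a.M)\,N\steps M[N/a]\qquad \fst\pair MN\steps M\qquad
\snd\pair MN\steps N\qquad (\dl xM)@r\steps M\ds rx\\
\Vproj_x(\Vin_x(M,N),F)\steps N\qquad
\kcap s{s'}(\kbox s{s'}(M;\xi_i\tb N_i);\xi_i\tb z.A_i)\steps M
\end{gather*}
The last transition requires that no guard be true. Writing $e(-)$ for
$\natrec$, $\bif$, or $\Celim$ with the branches shown in the grammar,
\begin{gather*}
e(\mathsf z)\steps Z\qquad e(\mathsf s(M))\steps S[M/m][e(M)/c]\qquad
e(\true)\steps T\qquad e(\false)\steps F\\
e(\base)\steps P\qquad e(\lp_w)\steps L\ds wx.
\end{gather*}
Operations act on $\bx=(M;\xi_i\tb y.N_i)$ componentwise: in a composition from
$r$, the expression $\varphi(\bx)$ means
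$(\varphi\ds ry(M);\xi_i\tb y.\varphi(N_i))$. If $e$ is $\bif_{a.C}$ or
$\Celim_{a.C}$ and its argument is an $\mathsf{fcom}$ value, then
\begin{equation}\label{eq:elimfcom}
e(\fcom r{r'}(\bx))\steps\com{y.C[O/a]}r{r'}(e(\bx)),
\qquad O=\fcom ry(\bx).
\end{equation}

\paragraph{Derived Kan operations}
\begin{align*}
\com{y.A}r{r'}(\bx)&\steps\hcom{A\ds{r'}y}r{r'}(\coe{y.A}y{r'}(\bx))\\
\gcom{y.A}r{r'}(\bx)&\steps\ghcom{A\ds{r'}y}r{r'}(\coe{y.A}y{r'}(\bx))\\
\ghcom Ar{r'}(M;\cdot)&\steps M\\
\ghcom Ar{r'}(M;s=s'\tb y.N,\vec U)&\steps
 \hcom Ar{r'}(M;s=\e\tb z.K_\e,\ s=s'\tb y.N,\ \vec U)
\end{align*}
Here $K_\e=\hcom Arz(M;\,s'=\e\tb y.N,\ s'=1-\e\tb y.\ghcom Ary(M;\vec U),\ \vec U)$.

\paragraph{Kan operations}
\begin{align*}
\hcom{(a:A)\to B}r{r'}(\bx)&\steps\lambda a.\hcom Br{r'}(\bx\,a)\\
\coe{y.(a:A)\to B}r{r'}(M)&\steps\lambda a.\coe{y.B[O/a]}r{r'}(M\,(O\ds ry))
 &&O=\coe{y.A}{r'}y(a)\\
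\hcom{(a:A)\times B}r{r'}(\bx)&\steps
 \pair{O\ds{r'}y}{\com{y.B[O/a]}r{r'}(\snd(\bx))} &&O=\hcom Ary(\fst(\bx))\\
\coe{y.(a:A)\times B}r{r'}(M)&\steps
 \pair{O\ds{r'}y}{\coe{y.B[O/a]}r{r'}(\snd(M))} &&O=\coe{y.A}ry(\fst(M))
\end{align*}
\begin{align*}
\hcom{\Path_{x.A}(P_0,P_1)}r{r'}(\bx)&\steps
 \dl x\hcom Ar{r'}(M@x;\,x=\e\tb\_.P_\e,\ \xi_i\tb y.N_i@x)\\
\coe{y.\Path_{x.A}(P_0,P_1)}r{r'}(M)&\steps
 \dl x\com{y.A}r{r'}(M@x;\,x=\e\tb y.P_\e)
\end{align*}
The term $\hcom Ar{r'}(\bx)$ steps to $M$ when $A$ is $\nat$ or $\bool$, to
$\star$ when $A$ is an $\Eq$ type, and to $\fcom r{r'}(\bx)$ when $A$ is
$\wbool$, $\Circ$, or $\Un_j^\Kan$. The term $\coe{y.A}r{r'}(M)$ steps to $M$
when $A$ is $\nat$, $\bool$, $\wbool$, $\Circ$, or $\Un_j^\kappa$. Finally,
\begin{align}
\coe{y.\V_y(A,B,E)}0{r'}(M)&\steps
 \Vin_{r'}(M,\coe{y.B}0{r'}(\fst(E\ds0y)\,M)),\label{eq:v0}\\
\coe{y.\V_y(A,B,E)}1{r'}(M)&\steps
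 \Vin_{r'}(\fst(c),\hcom{B\ds{r'}y}10(b;\,r'=0\tb w.\snd(c)@w,\ r'=1\tb\_.b)),
 \label{eq:v1}
\end{align}
where $b=\coe{y.B}1{r'}(M)$ and $c=\fst(\snd(E\ds{r'}y)\,b)$.

\paragraph{Glued types}
We call a $\V$ or $\mathsf{fcom}$ term a \emph{glued type} $G$, and use one
notation for both:
\[
\begin{array}{l|l|l}
G & \V_s(A,B,E) & \fcom s{s'}(B;\xi_i\tb z.A_i)\\\hline
\xi_0 & s=1 & s=s'\\
\xi_i\ (i\ge1) & s=0\quad(\text{only }i=1) & \xi_i\\
T_i & A & A_i\ds{s'}z\\
f_i(M) & \fst(E)\,M & \coe{z.A_i}{s'}s(M)\\
\gin(b;\vec t\,) & \Vin_s(t_1,b) & \kbox s{s'}(b;\xi_i\tb t_i)\\
\gout_G(M) & \Vproj_s(M,\fst(E)) & \kcap s{s'}(M;\xi_i\tb z.A_i)
\end{array}
\]
Put $T_0=B$, $f_0(M)=M$, and $t_0=b$. The index $k$, unlike $i$, includes $0$.
Then $G$, $\gin(b;\vec t\,)$, and $\gout_G(M)$ have the guards $\xi_k\tb T_k$,
$\xi_k\tb t_k$, and $\xi_k\tb f_k(M)$ respectively. Define the abbreviation
\[
\ext_G(b;\rho_l\tb P_l)=\gin(\bar b;\vec t\,),\qquad
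\bar b=\ghcom B10(b;\ \xi_i\tb w.p_i,\ \rho_l\tb\_.b),
\]
where $t_i$ and $p_i$ are as follows. For $\V$, let $h=\snd(E)\,b$ and
\begin{gather*}
u=\ghcom{\mathsf{Fib}(\fst(E),b)}01
 \bigl(\fst(h);\ \rho_l\tb w.(\snd(h)\ \fst(h)\ \pair{P_l}{\dl\_b})@w\bigr),\\
t_1=\fst(u),\qquad p_1=\snd(u)@w.
\end{gather*}
For $\mathsf{fcom}$, let
\begin{gather*}
u_i=\gcom{z.A_i}sz(b;\ \rho_l\tb z.\coe{z.A_i}{s'}z(P_l)),\qquad
t_i=u_i\ds{s'}z,\\
p_i=\com{z.A_i}{s'}s(t_i;\ w=0\tb z.\coe{z.A_i}{s'}z(t_i),\ w=1\tb z.u_i,\
 \rho_l\tb z.u_i).
\end{gather*}

We can now state the one new transition. Let $H_{r'}$ be
$\hcom Gr{r'}(M;\vec U)$ with $y$ fresh, or $\coe{y.G}r{r'}(M)$ with $\vec U$
empty. Let $\Delta$ list the equations $\xi_k$ that do not mention $y$, followed
by $r=0$ and $r=1$ if $G$ has the form $\V_y(\dots)$. These are the equations
under which an earlier transition takes over. Write
\[
\bx^+=(M;\chi_l\tb y.N_l)=(M;\ \vec U,\ \delta\tb y.H_y\text{ for }\delta\in\Delta).
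\]
If $G$ is a value and no equation in $\Delta$ is true, then
\begin{equation}\label{eq:glue}
H_{r'}\steps\ext_{G\ds{r'}y}\bigl(\gcom{y.B}r{r'}(\gout_G(\bx^+));\
 r=r'\tb M,\ \chi_l\tb N_l\ds{r'}y\bigr).
\end{equation}

\paragraph{Evaluation}
The relation $\steps$ is deterministic and introduces no free names. We write
$M\Downarrow V$ if $M$ reaches the value $V$. We write $M\simeq M'$ if the two
terms have the same value or neither has one. A term has a value only if its
strict argument does, and strict positions preserve $\simeq$.

A step $M\steps M'$ is \emph{stable} if $M\psi\steps M'\psi$ for all $\psi$.
The rules of AFH mention only the steps marked there as cubically stable. By
inspection, all of these are stable steps of the present language.

\begin{remark}\label{rem:stuck}
With the evaluator printed in \citet{afh17}, the rules derive a stuck boolean.
The term $W=\Vproj_x(\wbool,\lambda a.a)$ is stuck, but $W\ds0x$ reduces stably
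to $\wbool$. Hence
\[
G=\hcom{\Un_0^\Kan}01(\wbool;\ x=0\tb\_.W,\ x=1\tb\_.\wbool)
\]
is derivably a Kan type, $K=\coe{x.G}00(\true)$ has type $\wbool$, and
$\bif_{\_.\bool}(K;\true,\false)$ has type $\bool$. In the notation of the last
transition in Section~2 of AFH, $K$ reduces to a $\mathsf{box}$, then to its face
$Q_1$, then along the $r=r'$ tube to $N_1\ds0x$. It arrives at
$\coe{x.W}00(\true)$, which is stuck. The cause is that $W$ is used as a line of
types although it is a type only at $x=0$. We make no claim about later versions
of the theory, and do not use this remark.
\end{remark}

\section{Cubical type systems}\label{sec:typesys}

\subsection{Behaviors}

Consider a family $\alpha$ giving, for each $\psi:\Psi'\to\Psi$, a relation
$\alpha_\psi$ on terms over $\Psi'$. Its \emph{restriction} $\alpha\psi$ has
components $\alpha_{\psi\psi'}$. We write $M\eq N\in\alpha$ for
$\alpha_\id(M,N)$, and $M\in\alpha$ for $M\eq M\in\alpha$. A statement holds
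\emph{under} some equations if its instance by every $\psi$ satisfying them
holds.

\begin{definition}
The family $\alpha$ is a \emph{behavior} over $\Psi$ if it and all its
restrictions have the following properties.
\begin{enumerate}
\item The relation $\eq$ is symmetric and transitive, and related terms have
values.
\item If $M\eq N\in\alpha$ then $M\psi\eq N\psi\in\alpha\psi$.
\item (\emph{Saturation}) If for every $\psi$ there is a term $M_\psi$ with
$M\psi\simeq M_\psi\eq N\psi\in\alpha\psi$, then $M\eq N\in\alpha$.
\end{enumerate}
\end{definition}

The hypothesis of saturation, taken at $\id$, implies $N\in\alpha$. Behaviors
are closed under nonempty intersections. We silently weaken a behavior to larger
sets of names; in particular, one over $\emptyset$ is available over every
$\Psi$.

A \emph{partial element} of $\alpha$ is a list $\xi_k\tb N_k$ such that
$N_k\eq N_{k'}\in\alpha$ under $\xi_k,\xi_{k'}$, for all $k,k'$. A term $K$
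\emph{extends} it if $K\eq N_k\in\alpha$ under each $\xi_k$.

\begin{lemma}[Expansion]\label{lem:exp}
Let $\alpha$ be a behavior.
\begin{enumerate}
\item (Head expansion) If $M\steps M'$ is stable and $M'\eq N\in\alpha$, then
$M\eq N\in\alpha$.
\item If the guards of $K$ form a partial element of $\alpha$, then $K$ extends
it.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use saturation with $M_\psi=M'\psi$. For (2), pass to an instance in
which $\xi_k$ is true. Every $K\psi$ then steps to some $N_{k'}\psi$ with
$\xi_{k'}\psi$ true, and $N_{k'}\psi\eq N_k\psi$. Saturation gives $K\eq N_k$.
\end{proof}

\begin{definition}
Let $\alpha$ be a behavior over $(\Psi,y)$, and let $r,r',\xi_i$ be over $\Psi$.
We call $\bx=(M;\xi_i\tb y.N_i)$ a \emph{box} in $\alpha$ from $r$ if
$M\in\alpha\ds ry$, the \emph{tubes} $\xi_i\tb N_i$ form a partial element of
$\alpha$, and $N_i\ds ry\eq M$ under each $\xi_i$. Two boxes are \emph{equal} if
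they have the same equations and equal components.

The \emph{boundary} of $\bx$ at $r'$ is the partial element
$(r=r'\tb M,\ \xi_i\tb N_i\ds{r'}y)$ of $\alpha\ds{r'}y$. A \emph{composite} at
$r'$ is an element of $\alpha\ds{r'}y$ extending the boundary. The box is
\emph{valid} if some $\xi_i$ is true, or if the $\xi_i$ include $s=0$ and $s=1$
for some $s$.
\end{definition}

Substitution preserves validity, and an operation that respects equality sends
equal boxes to equal boxes.

\begin{definition}\label{def:ind}
For $D\in\{\void,\bool,\nat,\wbool,\Circ\}$, let $\mu_D$ be the least behavior
over $\emptyset$ with the following closure properties at every $\Psi$.
\begin{itemize}
\item $\mu_\void$ has none.
\item $\mu_\bool$ and $\mu_\wbool$ contain $\true$ and $\false$.
\item $\mu_\nat$ contains $\mathsf z$, and $M\eq M'$ implies
$\mathsf s(M)\eq\mathsf s(M')$.
\item $\mu_{\Circ}$ contains $\base$ and every $\lp_r$.
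\item In $\mu_\wbool$ and $\mu_{\Circ}$, equal valid boxes from $r$ satisfy
$\fcom r{r'}(\bx)\eq\fcom r{r'}(\bx')$.
\end{itemize}
\end{definition}

These exist as intersections. Indeed, the behavior relating any two terms all of
whose instances have values satisfies every condition.

\subsection{Denotations}

Fix $n\le\omega$ and behaviors $\nu_j^\kappa$ over $\emptyset$ for $j<n$. Let
$\tau$ be a set of triples $(\Psi,V,\alpha)$, with $V$ a value and $\alpha$ a
behavior over $\Psi$. We say that $A$ \emph{denotes} $\alpha$, written
$A\Vdash\alpha$, if
\[
\text{for every }\psi:\Psi'\to\Psi\text{ there is a }V\text{ with }
A\psi\Downarrow V\text{ and }(\Psi',V,\alpha\psi)\in\tau.
\]
This is monotone in $\tau$ and implies $A\psi\Vdash\alpha\psi$.

Each clause below has premises, and assigns a family $\gamma$ to a type. We say
when $M\eq M'\in\gamma$. The component $\gamma_\psi$ is given by the same
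description after applying $\psi$ to all the data.

\begin{enumerate}
\item $(a{:}A)\to B$. The premises are $A\Vdash\alpha$, and
$B\psi[N/a]\Vdash\beta^{\psi,N}$ for all $\psi$ and $N\in\alpha\psi$. Here
$\beta^{\psi,N}$ must depend only on the $\eq$-class of $N$ and satisfy
$\beta^{\psi,N}\psi'=\beta^{\psi\psi',N\psi'}$. Relate $M,M'$ if all their
instances evaluate to $\lambda$-abstractions and
$M\psi\,N\eq M'\psi\,N'\in\beta^{\psi,N}$ whenever $N\eq N'\in\alpha\psi$.

\item $(a{:}A)\times B$. The premises are the same. Relate $M,M'$ if
$\fst(M)\eq\fst(M')\in\alpha$ and $\snd(M)\eq\snd(M')\in\beta^{\id,\fst(M)}$.

\item $\Path_{x.A}(P_0,P_1)$. The premises are $A\Vdash\alpha$ over $(\Psi,x)$
and $P_\e\in\alpha\ds\e x$. Relate $M,M'$ if $M@x\eq M'@x\in\alpha$ and
$M@\e\eq P_\e\in\alpha\ds\e x$.

\item $\Eq_A(P_0,P_1)$. The premises are $A\Vdash\alpha$ and $P_\e\in\alpha$.
Relate $M,M'$ if all their instances evaluate to $\star$ and
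$P_0\eq P_1\in\alpha$.

\item A glued type $G$. The premises are $B\Vdash\beta$ and, for each $\psi$
satisfying some guard, a behavior $\theta^\psi$ with
$\theta^\psi\psi'=\theta^{\psi\psi'}$. Whenever $\psi$ satisfies $\xi_k$ and
$\xi_{k'}$, we require $T_k\psi\Vdash\theta^\psi$ and
\[
f_k\psi(N)\eq f_{k'}\psi(N')\in\beta\psi\quad\text{for all }N\eq N'\in\theta^\psi.
\]
Write $M\eq M'\in\theta$ if $M\psi\eq M'\psi\in\theta^\psi$ wherever
$\theta^\psi$ is defined. Relate $M,M'$ if $M\eq M'\in\theta$ and
$\gout_G(M)\eq\gout_G(M')\in\beta$.

\item An inductive type $D$ is assigned $\mu_D$. For $j<n$, the universe
$\Un_j^\kappa$ is assigned $\nu_j^\kappa$.
\end{enumerate}

\begin{lemma}\label{lem:clauses}
Each clause assigns a behavior. In clause~5, $\gamma\psi=\theta^\psi$ whenever
$\psi$ satisfies a guard, and
\begin{equation}\label{eq:out}
M\in\theta\quad\text{implies}\quad\gout_G(M)\eq f_k(M)\in\beta\text{ under }\xi_k.
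\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:exp}(2) gives \eqref{eq:out}. So when a guard is true,
$M\eq M'\in\theta$ already implies $\gout_G(M)\eq\gout_G(M')$. This proves
$\gamma\psi=\theta^\psi$.

In every clause, symmetry, transitivity, and closure under substitution are
inherited from the premises. Related terms have values by definition or by
strictness. For saturation, suppose that
$M\psi\simeq M_\psi\eq M'\psi\in\gamma\psi$ for all $\psi$. Conditions on the
values of instances pass from the $M_\psi$ to $M$, which settles clause~4. If $e$
is a strict eliminator, then
\begin{equation}\label{eq:strict}
e(M)\psi\simeq e\psi(M_\psi)\eq e(M')\psi,
\end{equation}
so saturation of the target gives $e(M)\eq e(M')$. For clause~2, apply this to
$\fst$ and then to $\snd$. For clause~3, apply it to $-@x$ over $(\Psi,x)$; the
endpoint condition follows from that of $M'$. For clause~1, pass to an arbitrary
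instance and apply it with argument $N$ on the left and $N'$ on the right.

For clause~5, saturation of each $\theta^\psi$ gives $M\eq M'\in\theta$. Hence
$\gout_G(M)\psi\eq\gout_G(M')\psi$ when $\psi$ satisfies a guard. At every other
$\psi$, the eliminator $\gout_G$ is strict and \eqref{eq:strict} holds.
Saturation of $\beta$ finishes the proof.
\end{proof}

\begin{definition}
The \emph{cubical type system} $\tau(\nu)$ is the least $\tau$ that contains
$(\Psi,V,\gamma)$ whenever $V$ is a value to which some clause, with premises
true in $\tau$, assigns $\gamma$.
\end{definition}

Lengthening the sequence $\nu$ only adds clauses, so it enlarges $\tau(\nu)$.

\begin{lemma}[Uniqueness]\label{lem:unique}
In $\tau(\nu)$, a term denotes at most one behavior.
\end{lemma}
\begin{proof}
It suffices to show that a value is assigned at most one behavior, which we do
by induction on $\tau(\nu)$. The head of the value determines the clause. By the
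induction hypothesis, the terms in its premises determine $\alpha$, $\beta$, and
$\theta$ in turn. These determine $\gamma$.
\end{proof}

\section{Mathematical meaning explanations}\label{sec:meanings}

\subsection{Judgments}

By recursion on $n\le\omega$ we define behaviors $\Ty_n^\kappa$ over
$\emptyset$, whose elements are the types of level $n$. Let $\tau_n=\tau(\nu)$,
where $\nu_j^\kappa=\Ty_j^\kappa$ for $j<n$.

\begin{definition}\label{def:kan}
Let $A\eq A'\in\Ty_n^\pre$ if $A$ and $A'$ denote the same behavior $\alpha$ in
$\tau_n$. Let $A\eq A'\in\Ty_n^\Kan$ if, in addition, the following \emph{Kan
conditions} hold for all $\psi:\Psi'\to\Psi$ and all $r,r'$.
\begin{enumerate}
\item For equal valid boxes $\bx,\bx'$ from $r$ in $\alpha\psi$ (weakened by
$y$), the terms $\hcom{A\psi}r{r'}(\bx)$ and $\hcom{A'\psi}r{r'}(\bx')$ are equal
composites of $\bx$ at $r'$.
\item If $\Psi'=(\Psi'',y)$ and $M\eq M'\in\alpha\psi\ds ry$ over $\Psi''$, then
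$\coe{y.A\psi}r{r'}(M)$ and $\coe{y.A'\psi}r{r'}(M')$ are equal composites of the
tubeless box $(M;\cdot)$ at $r'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ty}
Each $\Ty_n^\kappa$ is a behavior.
\end{lemma}
\begin{proof}
Symmetry and transitivity follow from Lemma~\ref{lem:unique} and the same
properties of equality of boxes. Termination and closure under substitution hold
by definition.

Suppose that $A\psi\simeq A_\psi\eq A'\psi\in\Ty_n^\kappa$ for all $\psi$, and
let $A'\Vdash\alpha$. By uniqueness, $A_\psi\Vdash\alpha\psi$. Since $A\psi$ and
$A_\psi$ have the same value, $A\Vdash\alpha$.

Now let $\kappa=\Kan$. Our hypothesis is closed under substitution, so it
suffices to check the Kan conditions at $\id$. For all $\psi$, strictness gives
\[
(\hcom Ar{r'}(\bx))\psi\simeq\hcom{A_\psi}{r\psi}{r'\psi}(\bx\psi)
\eq(\hcom{A'}r{r'}(\bx'))\psi.
\]
By saturation of $\alpha$, the two $\mathsf{hcom}$ terms are equal. The second is
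a composite because $A'$ is Kan. The same argument applies to $\mathsf{coe}$,
using $A_{\psi^+}$, where $\psi^+$ extends $\psi$ by sending $y$ to a fresh name.
\end{proof}

This completes the recursion. Since $\tau_m\subseteq\tau_n$ for $m\le n$, the
behavior $\den A$ denoted by $A$ does not depend on the level, and
\begin{equation}\label{eq:cumul}
\Ty_m^\kappa\subseteq\Ty_n^\kappa,\qquad\Ty_n^\Kan\subseteq\Ty_n^\pre.
\end{equation}

\begin{definition}
Over $\Psi$, the judgment $A\eq A'\type\kappa$ \emph{at level $n$} means
$A\eq A'\in\Ty_n^\kappa$. The type judgments of the theory are those at level
$\omega$. The judgment $M\eq M'\in A$ presupposes $A\type\pre$ and means
$M\eq M'\in\den A$.

Open judgments are defined by recursion on the context
$\Gamma=(a_1{:}A_1,\dots,a_m{:}A_m)$, in which each entry must be a pretype over
the preceding ones. Two closing substitutions $\sigma,\sigma'$ for $\Gamma\psi$
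are \emph{equal} if $a_i\sigma\eq a_i\sigma'\in A_i\psi\sigma$ for all $i$. The
judgment $\Gamma\gg A\eq A'\type\kappa$ means that
$A\psi\sigma\eq A'\psi\sigma'\type\kappa$ for all $\psi$ and all equal
$\sigma,\sigma'$. Likewise, $\Gamma\gg M\eq M'\in A$ presupposes
$\Gamma\gg A\type\pre$ and means that
$M\psi\sigma\eq M'\psi\sigma'\in A\psi\sigma$. A judgment \emph{restricted} by
equations $\Xi$ is that judgment under $\Xi$.
\end{definition}

\subsection{Basic lemmas}

Two observations shorten the remaining proofs. First, a rule proved over every
$\Psi$ may be used under any equations, by applying it to each instance. Second,
each rule that types a compound term is proved in binary form. So a chain of
such rules showing that an explicit term is an element also shows that the term
respects equality of its ingredients, where Kan types are compared by Kan
equality. We write such a chain only once.

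\begin{lemma}\label{lem:com}
At Kan types, $\mathsf{com}$ gives composites of valid boxes, and
$\mathsf{ghcom}$ and $\mathsf{gcom}$ give composites of arbitrary boxes. (For
$\mathsf{ghcom}$ the type is independent of $y$.) All three respect equality.
\end{lemma}
\begin{proof}
By head expansion we need only check the reducts. If $\bx$ is a box in $A$, then
$\coe{y.A}y{r'}(\bx)$ is a box in $A\ds{r'}y$. The two boxes have equal
boundaries at $r'$, because $\coe{y.A}{r'}{r'}$ is the identity. This proves the
claim for $\mathsf{com}$ and reduces $\mathsf{gcom}$ to $\mathsf{ghcom}$.

For $\mathsf{ghcom}$, use induction on the number of tubes; the empty case is
clear. Under $s=\e$, the equation $s'=\e$ implies $s=s'$, and it excludes
$s'=1-\e$. With the induction hypothesis, this shows that $K_\e$ is the
composite of a valid box. So $K_\e$ agrees with $M$ at $z=r$, with the tubes
$\vec U$, and with $N\ds zy$ under $s=s'$. The outer $\mathsf{hcom}$ therefore
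composes a valid box that contains all the original tubes.
\end{proof}

\section{Types}\label{sec:types}

We now prove the closed rules, with type judgments read at any fixed level
$n\le\omega$. Equations that express a stable step, such as the $\beta$-rules,
hold by head expansion and are not repeated. The premises of each formation rule
are closed under substitution, so we check the Kan conditions only at $\id$.
When a Kan operation takes a stable step, we check its reduct.

\subsection{Dependent functions, dependent pairs, paths, and equality}

\begin{rul}[Functions and pairs]
Let $A\eq A'\type\kappa$ and $a{:}A\gg B\eq B'\type\kappa$.
\begin{enumerate}
\item $(a{:}A)\to B\eq(a{:}A')\to B'\type\kappa$. If $a{:}A\gg M\eq M'\in B$,
then $\lambda a.M\eq\lambda a.M'$ in this type. If $M\eq M'$ in this type and
$N\eq N'\in A$, then $M\,N\eq M'\,N'\in B[N/a]$. Every element satisfies
$M\eq\lambda a.M\,a$.
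\item $(a{:}A)\times B\eq(a{:}A')\times B'\type\kappa$. If $M\eq M'\in A$ and
$N\eq N'\in B[M/a]$, then $\pair MN\eq\pair{M'}{N'}$ in this type. If $P\eq P'$
in this type, then $\fst(P)\eq\fst(P')\in A$,
$\snd(P)\eq\snd(P')\in B[\fst(P)/a]$, and $P\eq\pair{\fst(P)}{\snd(P)}$.
\end{enumerate}
\end{rul}
\begin{proof}
Every instance of these types is a value. Clauses~1 and~2 apply to both sides
with $\alpha=\den A$ and $\beta^{\psi,N}=\den{B\psi[N/a]}$, so the two sides
denote the same behavior. Elimination holds by definition. For introduction and
$\eta$, apply the eliminators and use head expansion.

Let $\kappa=\Kan$. For functions, $\bx\,a$ is a valid box in $B$ for each
$a\in A$, so the $\mathsf{hcom}$ reduct is a composite by $\eta$. In the
$\mathsf{coe}$ reduct, $O\in A$ and $O\ds{r'}y\eq a$. The body therefore has type
$B\ds{r'}y$, and it equals $M\,a$ under $r=r'$.

For pairs, $O$ is a composite at $y$ of the first components. So the second
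components form a box in the Kan type $B[O/a]$, and the pair of the two
composites is a composite by $\eta$.
\end{proof}

\begin{rul}[Paths]
Let $A\eq A'\type\kappa$ over $(\Psi,x)$ and $P_\e\eq P'_\e\in A\ds\e x$. Then
$\Path_{x.A}(P_0,P_1)\eq\Path_{x.A'}(P'_0,P'_1)\type\kappa$. If $M\eq M'\in A$
and $M\ds\e x\eq P_\e$, then $\dl xM\eq\dl xM'$ in this type. If $M\eq M'$ in
this type, then $M@r\eq M'@r\in A\ds rx$, $M@\e\eq P_\e$, and $M\eq\dl x(M@x)$.
\end{rul}
\begin{proof}
Argue as before, using clause~3. In both Kan reducts, $\bx@x$ together with the
tubes $x=\e\tb y.P_\e$ is a valid box in $A$. The new tubes give its composite
the required endpoints. The rest of its boundary gives the required equations by
$\eta$.
\end{proof}

\begin{rul}[Exact equality]
Let $A\eq A'\type\pre$ and $P_\e\eq P'_\e\in A$. Then
$\Eq_A(P_0,P_1)\eq\Eq_{A'}(P'_0,P'_1)\type\pre$. If $P_0\eq P_1\in A$, then
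$\star$ is an element. If $M$ is an element, then $P_0\eq P_1\in A$ and
$M\eq\star$.
\end{rul}
\begin{proof}
This restates clause~4.
\end{proof}

\subsection{Inductive types}

By clause~6, $\den D=\mu_D$, so the introduction rules are the closure
properties of Definition~\ref{def:ind}. By minimality,
$\mu_\bool\subseteq\mu_\wbool$. The empty relation is a behavior, so $\void$ has
no elements, which is its elimination rule.

\begin{rul}[Kan type formation]
The types $\void$, $\bool$, $\nat$, $\wbool$, and $\Circ$ are Kan.
\end{rul}
\begin{proof}
For $\void$ there is nothing to check. For the others, $\mathsf{coe}$ steps to
its argument, as required. For $\wbool$ and $\Circ$, the reduct
$\fcom r{r'}(\bx)$ is an element whose guards are the boundary of $\bx$, so it is
a composite by Lemma~\ref{lem:exp}(2).

The restriction of $\mu_\nat$ to terms equal to a numeral is a behavior closed
under $\mathsf z$ and $\mathsf s$, so it is all of $\mu_\nat$. Numerals contain
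no names. Hence every box satisfies $N_i\ds{r'}y\eq N_i\ds ry\eq M$ under
$\xi_i$, and $M$ is a composite. The same argument applies to $\bool$.
\end{proof}

Two eliminators $e,e'$ for $D$ are \emph{equal with motive $C$} if
$a{:}D\gg C\type\pre$ and their branches satisfy the following conditions, where
$C[M]$ means $C[M/a]$.
\begin{itemize}
\item For $\bool$ and $\wbool$: $T\eq T'\in C[\true]$ and $F\eq F'\in C[\false]$.
\item For $\nat$: $Z\eq Z'\in C[\mathsf z]$ and
$m{:}\nat,c{:}C[m]\gg S\eq S'\in C[\mathsf s(m)]$.
\item For $\Circ$: $P\eq P'\in C[\base]$, $L\eq L'\in C[\lp_x]$, and
$L\ds\e x\eq P\in C[\base]$.
\end{itemize}
For $\wbool$ and $\Circ$ we also require their annotations to be $C$ and $C'$,
with $a{:}D\gg C\eq C'\type\Kan$.

\begin{rul}[Computation]\label{rul:loop}
If $L\in B$ over $(\Psi,x)$ and $L\ds\e x\eq P\in B\ds\e x$, then
$\Celim_{a.C}(\lp_r;P,x.L)\eq L\ds rx\in B\ds rx$.
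\end{rul}
\begin{proof}
The $\psi$-instance of the left side reduces to $L\ds rx\psi$ if $r\psi$ is a
name. Otherwise it reduces to $P\psi\eq L\ds rx\psi$. Apply saturation.
\end{proof}

\begin{rul}[Elimination]
If $e,e'$ are equal with motive $C$ and $M\eq M'\in D$, then
$e(M)\eq e'(M')\in C[M]$.
\end{rul}
\begin{proof}
Let $R$ relate $M,M'$ over $\Psi$ if $M\eq M'\in D$ and the conclusion holds for
$M\psi,M'\psi$, for every $\psi:\Psi'\to\Psi$ and all equal eliminators over
$\Psi'$. Then $R$ is closed under substitution. It is symmetric and transitive
because equality of eliminators is. It is saturated by the argument of
\eqref{eq:strict}, with $e'$ on the right. By minimality of $\mu_D$, it remains
to show that $R$ is closed under the constructors. As these commute with
substitution, we may take $\psi=\id$.

Rule~\ref{rul:loop} handles $\lp_r$, and head expansion handles every other
constructor except $\mathsf{fcom}$. Let $\bx,\bx'$ be equal valid boxes in $R$.
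The term $O=\fcom ry(\bx)$ is a composite of $\bx$ in $D$, so $e(\bx)$ and
$e'(\bx')$ are equal valid boxes in the Kan type $C[O]$. By Lemma~\ref{lem:com},
the corresponding right sides $K,K'$ of \eqref{eq:elimfcom} are equal composites
of these boxes.

Put $X=\fcom r{r'}(\bx)$. If $X\psi$ is a value, then $e(X)\psi\steps K\psi$.
Otherwise $X\psi\steps Q\psi$ for an entry $Q$ of the boundary whose equation
$\psi$ satisfies, and then $e(X)\psi\simeq e(Q)\psi\eq K\psi$. Saturation gives
$e(X)\eq K$. Likewise $e'(\fcom r{r'}(\bx'))\eq K'$.
\end{proof}

\subsection{Univalence and composite types}

Let $G,G'$ be glued types with the same dimensions and equations, satisfying the
appropriate formation premises.
\begin{itemize}
\item For $\V$: $B\eq B'\type\kappa$, and under $s=0$ both $A\eq A'\type\kappa$
and $E\eq E'\in\mathsf{Equiv}(A,B)$.
\item For $\mathsf{fcom}$: $\kappa=\Kan$, and $(B;\xi_i\tb z.A_i)$ and
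$(B';\xi_i\tb z.A'_i)$ are equal boxes from $s$ in $\Ty_n^\Kan$.
\end{itemize}

\begin{rul}[Pretype formation and elimination]\label{rul:gform}
We have $G\eq G'\type\pre$, and $G\eq T_k\type\kappa$ under $\xi_k$. If
$M\eq M'\in G$, then $\gout_G(M)\eq\gout_{G'}(M')\in B$, and
$\gout_G(M)\eq f_k(M)$ under $\xi_k$. For $\V$, also
$\Vproj_s(M,F)\eq\gout_G(M)$ whenever $F\eq\fst(E)\in A\to B$ under $s=0$.
\end{rul}
\begin{proof}
The $T_k$ form a partial element of $\Ty_n^\kappa$, and $G$ extends it by
Lemma~\ref{lem:exp}(2). Take $\beta=\den B$ and $\theta^\psi=\den{T_k\psi}$ in
clause~5. The $f_k$ respect equality and agree on overlaps: the guards of $\V$
are disjoint, and for $\mathsf{fcom}$ this is the second Kan condition for the
$A_i$. So the clause assigns a behavior $\gamma$. Each $G\psi$ either is a value
assigned $\gamma\psi$, or steps to some $T_k\psi$, which denotes
$\theta^\psi=\gamma\psi$. Thus $G\Vdash\gamma$. Likewise $G'\Vdash\gamma'$, with
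the same $\beta$ and $\theta$.

Let $M\in\gamma$. If $\psi$ satisfies a guard, then
$\gout_{G'}(M)\psi\eq\gout_G(M)\psi$, by \eqref{eq:out} and
$f'_k(M)\eq f_k(M)$. Otherwise $\gout_{G'}(M)\psi\simeq\gout_G(M)\psi$, since
evaluation ignores the annotations. By saturation,
$\gout_{G'}(M)\eq\gout_G(M)$. Hence $\gamma\subseteq\gamma'$, and
$\gamma=\gamma'$ by symmetry. The same argument applies to $\Vproj_s(M,F)$. The
remaining claims follow from the definition of $\gamma$ and \eqref{eq:out}.
\end{proof}

\begin{rul}[Introduction, computation, and eta]\label{rul:gintro}
Let $b\in B$, and let $\xi_i\tb t_i$ be a partial element of $G$ with
$f_i(t_i)\eq b$ under $\xi_i$. Then $\gin(b;\vec t\,)\in G$, and this term
respects equality. It equals $t_k$ under $\xi_k$, and
$\gout_G(\gin(b;\vec t\,))\eq b$. If $P\in G$ extends $\xi_i\tb t_i$ and
$\gout_G(P)\eq b$, then $\gin(b;\vec t\,)\eq P$.
\end{rul}
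\begin{proof}
Under $\xi_0,\xi_i$ we have $t_i=f_0(t_i)\eq f_i(t_i)\eq t_0$. So the guards
$\xi_k\tb t_k$ form a partial element, and $\gin(b;\vec t\,)$ extends it. By
\eqref{eq:out}, $\gout_G(\gin(b;\vec t\,))\eq f_k(t_k)\eq b$ under $\xi_k$. Every
instance satisfying no guard steps to the corresponding instance of $b$. So
saturation gives the computation rule. The other claims now hold by the
definition of $\gamma$.
\end{proof}

These two proofs use $E$ only through $\fst(E)\in A\to B$. Taking $E=\pair FF$
therefore also gives the rule $\Vproj_s(\Vin_s(t_1,b),F)\eq b$ for an arbitrary
function $F$ with $F\,t_1\eq b$ under $s=0$.

\begin{lemma}[Extension]\label{lem:ext}
Let $\kappa=\Kan$. Let $\rho_l\tb P_l$ be a partial element of $G$, and let
$b\in B$ extend $\rho_l\tb\gout_G(P_l)$. Then $\ext_G(b;\rho_l\tb P_l)$ is an
element of $G$ extending $\rho_l\tb P_l$, and it respects equality.
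\end{lemma}
\begin{proof}
We claim that under $\xi_i$ we have $t_i\in T_i$, $p_i\in B$, and
\begin{equation}\label{eq:lift}
p_i\ds0w\eq f_i(t_i),\qquad p_i\ds1w\eq b,\qquad
t_i\eq P_l\text{ and }p_i\eq b\text{ under }\rho_l.
\end{equation}
Note that $f_i(P_l)\eq\gout_G(P_l)\eq b$ under $\xi_i,\rho_l$.

For $\V$, this makes $\rho_l\tb\pair{P_l}{\dl\_b}$ a partial element of the Kan
type $\mathsf{Fib}(\fst(E),b)$. The tubes of $u$ are paths to it from $\fst(h)$.
So $u$ is an element of the fiber extending it, which is \eqref{eq:lift}.

For $\mathsf{fcom}$, the same equation says that the arguments of $u_i$ form a
box in $A_i$. Hence $u_i\ds sz\eq b$. Under $\rho_l$ we have
$u_i\eq\coe{z.A_i}{s'}z(P_l)$, and so $t_i\eq P_l$. It follows that the tubes of
$p_i$ agree on their overlaps, and all of them equal $t_i$ at $z=s'$. Their values
at $z=s$ give \eqref{eq:lift}. Moreover, $t_i\eq t_{i'}$ and $p_i\eq p_{i'}$
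under $\xi_i,\xi_{i'}$, because they are built in the same way from the equal Kan
types $A_i$ and $A_{i'}$.

By \eqref{eq:lift}, the arguments of $\bar b$ form a box in $B$. So
$\bar b\eq f_i(t_i)$ under $\xi_i$, and $\bar b\eq b\eq\gout_G(P_l)$ under
$\rho_l$. By Rule~\ref{rul:gintro}, $\gin(\bar b;\vec t\,)$ is an element of $G$
that equals $P_l$ under $\rho_l$.
\end{proof}

\begin{rul}[Kan type formation]\label{rul:gkan}
If $\kappa=\Kan$, then $G\eq G'\type\Kan$.
\end{rul}
\begin{proof}
If a guard is true, then $G\eq T_k\eq T'_k\eq G'$ as Kan types by
Rule~\ref{rul:gform}.

Next consider coercion in $y.\V_y(A,B,E)$ from a constant. In \eqref{eq:v0} and
\eqref{eq:v1}, the second argument of $\Vin$ lies in $B\ds{r'}y$, and under
$r'=0$ it is the image of the first. For \eqref{eq:v0} this is the second Kan
condition for $B$. For \eqref{eq:v1} it holds because, under $r'=0$, the term
$\snd(c)$ is a path from the image of $\fst(c)$ to $b$. So both reducts are
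elements by Rule~\ref{rul:gintro}. The first equals $M$ under $r'=0$, and the
second equals $b\eq M$ under $r'=1$.

Now let $G$ be a value, and let $H_{r'}$, $\Delta$, and $\bx^+$ be as in
\eqref{eq:glue}, where $(M;\vec U)$ is a box as in Definition~\ref{def:kan}. By
the cases just treated, $H_y$ is a composite of $(M;\vec U)$ at $y$ under each
$\delta\in\Delta$, and it respects equality there. So $\bx^+$ is a box in $G$,
and $\gout_G(\bx^+)$ is a box in $B$. By Lemmas~\ref{lem:com} and~\ref{lem:ext},
the right side $K$ of \eqref{eq:glue} is a composite of $\bx^+$ at $r'$ and
respects equality.

It remains to show $H_{r'}\eq K$. If $\psi$ satisfies some $\delta\in\Delta$,
then $H_{r'}\psi\eq K\psi$, by the tube $\delta\tb y.H_y$. Suppose that $\psi$
satisfies none. It does not touch the bound name $y$, so it cannot make a guard
that mentions $y$ true. Hence $G\psi$ is a value. The formation of $\Delta$ and
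$K$ commutes with $\psi$, so $H_{r'}\psi\steps K\psi$. Apply saturation.
\end{proof}

\subsection{Universes}

\begin{rul}[Universes]\label{rul:univ}
For $j<n$, we have $\Un_j^\kappa\type\pre$ and $\Un_j^\Kan\type\Kan$ at level
$n$. Moreover, $A\eq A'\in\Un_j^\kappa$ if and only if $A\eq A'\type\kappa$ at
level $j$.
\end{rul}
\begin{proof}
Clause~6 gives $\den{\Un_j^\kappa}=\Ty_j^\kappa$. Coercion in $\Un_j^\Kan$ steps
to its argument. Equal boxes in $\Un_j^\Kan$ are exactly the formation premises
for $\mathsf{fcom}$ at level $j$. So the reducts of $\mathsf{hcom}$ are equal
composites, by Rules~\ref{rul:gform} and~\ref{rul:gkan} at level $j$.
\end{proof}

Cumulativity, subsumption of $\Un_j^\Kan$ in $\Un_j^\pre$, and universe
elimination are now instances of \eqref{eq:cumul}. The introduction rules of
$\Un_j^\kappa$ are the formation rules of this section at level $j$.

\section{Rules}\label{sec:rules}

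AFH leave well-formedness assumptions implicit, as presuppositions. We read them
as additional premises in the usual way. The contexts and types in a rule are
well formed, and a rule for the elements of a displayed compound type assumes the
formation premises of that type.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We go through the groups of rules in Section~6 of AFH.

\emph{Structural rules.} The closed judgments are symmetric, transitive, and
closed under dimension substitution, because they are given by behaviors. Equal
types have the same elements by definition, and Kan types are pretypes. Equality
of closing substitutions is therefore symmetric and transitive, and these
properties pass to open judgments. Hypothesis, weakening, and term substitution
hold by projecting, shortening, and extending closing substitutions.

\emph{Restriction rules.} Every substitution satisfies the empty list and
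$\e=\e$, and none satisfies $0=1$. Those satisfying $x=r$, for $r\ne x$, factor
through $\ds rx$.

\emph{Computation rules.} These are head expansion in $\den A$ and in
$\Ty_\omega^\kappa$.

\emph{Kan conditions and type formers.} The closed rules are
Definition~\ref{def:kan}, Lemma~\ref{lem:com}, and Section~\ref{sec:types}. (AFH
write the type of a $\mathsf{box}$ as an $\mathsf{hcom}$ in a universe, which
steps stably to our $\mathsf{fcom}$.) For the open rules, fix $\psi$ and equal
$\sigma,\sigma'$. A congruence rule follows from its closed form, by using
$\sigma$ on the left, $\sigma'$ on the right, and $\sigma$ in the side
conditions. The premise of $\void$ elimination shows that no $\sigma$ exists.
Every other rule concludes an equation $L\eq R$, one side of which is typed by
the premises and congruence rules. That side has equal instances at $\sigma$ and
$\sigma'$. The closed rule gives $L\psi\sigma\eq R\psi\sigma$ and
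$L\psi\sigma'\eq R\psi\sigma'$, so $L\psi\sigma\eq R\psi\sigma'$.

\emph{Canonicity.} Relate $M$ and $M'$ if all their instances evaluate to
$\true$, or all evaluate to $\false$. By determinacy this is a behavior. It
contains $\true$ and $\false$, so it includes the least such behavior, which is
$\den\bool$.
\end{proof}

\begin{remark}
The further canonicity properties noted by AFH also hold. Elements of any type
have values, by the definition of a behavior. An element of $\Circ$ over
$\emptyset$ evaluates to $\base$. To see this, relate any two terms whose
instances all have values and whose instances over $\emptyset$ evaluate to
$\base$. This is a behavior containing $\base$ and $\lp_r$. It is closed under
$\mathsf{fcom}$, because a valid box without names has a true equation. So it
includes $\mu_{\Circ}$. Likewise, an element of $\wbool$ over $\emptyset$
evaluates to $\true$ or $\false$.
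\end{remark}

\section{Future work}

\paragraph{Higher inductive types}
Our treatment of the circle uses only minimality and the fact that its
constructors are guarded by their boundaries. We expect it to extend to general
higher inductive types. Parameters and indices would require nontrivial
coercions, which we have not checked.

\end{document}
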